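\documentclass{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\uo}{u^{\circ}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Energy properness on semistable Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

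\begin{abstract}
In this paper, we prove a Moser-Trudinger type inequality on every compact Sasakian manifold whose Ding-Tian energy is bounded from below. No Sasakian-Einstein metric is assumed to exist, and Hamiltonian holomorphic vector fields are allowed. The energy is comparable to the distance from a finite dimensional family of almost minimizers, with constants depending only on the dimension and a lower bound for the volume. Examples show that the volume bound cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\xi,\eta,\Phi,g)$ be a compact connected Sasakian manifold of dimension $2m+1$. Its cone $C(M)=M\times\R^+$, with the metric $dr^2+r^2g$, is K\"ahler of complex dimension $n=m+1$, and it is Ricci-flat exactly when $g$ is Sasakian-Einstein. We refer to \cite{BG} for background. Throughout, we assume the necessary condition
\begin{equation}\label{c1}
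2\pi c_1^B(M,\mathcal F_\xi)=(m+1)[d\eta]_B .
\end{equation}

Let $\cH$ be the space of smooth basic functions $\varphi$ for which $d\eta_\varphi=d\eta+\sqrt{-1}\partial_B\bar\partial_B\varphi$ is transversely positive. Each $\varphi\in\cH$ gives a compatible Sasakian structure, with radial function $r_\varphi^2=e^\varphi r^2$. Put $V=\int_M(d\eta)^m\wedge\eta$ and $d\mu_\varphi=V^{-1}(d\eta_\varphi)^m\wedge\eta$. Let $h_\varphi$ be the Ricci potential, defined by $\rho^T_\varphi=n\,d\eta_\varphi+\sqrt{-1}\partial_B\bar\partial_Bh_\varphi$ and $\int e^{h_\varphi}d\mu_\varphi=1$. The Monge-Amp\`ere energy, Aubin's functional and the Ding-Tian functional are
\begin{gather*}
E(\varphi)=\int_0^1\!\!\int_M\varphi\,d\mu_{t\varphi}\,dt,\qquad J(\varphi)=\int_M\varphi\,d\mu_0-E(\varphi),\\
F(\varphi)=-E(\varphi)-\frac1n\log\int_Me^{h_0-n\varphi}d\mu_0 .
\end{gather*}
Mabuchi's $K$-energy, normalized as in \cite{Z}, is denoted by $\cV$.

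Extending the K\"ahler results of Tian \cite{Ti} and Phong, Song, Sturm and Weinkove \cite{PSSW}, X. Zhang \cite{Z} proved the following. If $M$ has no nontrivial Hamiltonian holomorphic vector field, then a compatible Sasakian-Einstein structure exists if and only if $F$ (or $\cV$) is proper, and in that case
\begin{equation}\label{MT}
F(\varphi)\ge C_1J(\varphi)-C_2
\end{equation}
with positive constants depending on $M$. The hypothesis on vector fields has since been removed. Let $\Aut$ be the identity component of the group of automorphisms of the cone that commute with the Reeb flow. Then existence is equivalent to \eqref{MT} with $J$ replaced by $J_{\Aut}(\varphi)=\inf_{\gamma\in\Aut}J(\gamma\cdot\varphi)$. This is due to Darvas and Rubinstein \cite{DR} in the K\"ahler case; for the Sasakian case see \cite{He,HeL,HL,AJL}. Existence is also equivalent to K-polystability of the cone \cite{CS2,L2}.

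These results leave two questions. First, $F$ may be bounded from below although there is no Sasakian-Einstein metric. This happens for circle bundles over strictly K-semistable Fano manifolds \cite{L1}, such as Tian's deformations of the Mukai-Umemura threefold. All the above inequalities then fail, and one wants to know what replaces them. Second, one wants to know on what the constants depend. Pan and Trusiani \cite{PT} obtained uniform constants in a one-parameter family of Fano varieties, near a K\"ahler-Einstein fibre with finite automorphism group. On the algebraic side, uniform slopes in families of polystable varieties are studied in \cite{XZ1,CM}.

We answer both questions by replacing the orbit of $\Aut$ with a larger finite dimensional family. If $\cB\subset\cH$ is invariant under adding constants, set
\begin{equation}\label{JB}
\begin{split}
\cJ_\cB(\varphi)&=\inf_{\psi\in\cB}\{\sup_M(\varphi-\psi)-E(\varphi)+E(\psi)\}\\
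&=\inf\{E(\psi)-E(\varphi):\psi\in\cB,\ \psi\ge\varphi\}.
\end{split}
\end{equation}
This dominates the infimum of Aubin's functionals with base point in $\cB$. By Green's formula, $\cJ_\R-J$ is bounded. So is $\cJ_\cO-J_{\Aut}$, where $\cO=\Aut\cdot\,0$. We say that $\cB$ is \emph{bounded modulo $\Aut$} if $\cJ_\cO$ is bounded on $\cB$.

Suppose that the cone is embedded in $\C^N$ so that the Reeb flow is diagonal, and that $\Omega\subset\C^N$ is a bounded, flow-invariant, strongly pseudoconvex domain containing $0$. We call $\cB$ a \emph{linear family in $\C^N$} if, for one such $\Omega$, each link $\{r_\psi=1\}$ with $\psi\in\cB$ is cut out by $\gamma^{-1}(\partial\Omega)$ for some $\gamma\in GL_N(\C)$ commuting with the flow. Such a family has at most $2N^2$ real parameters.

\begin{main}
Given $m\ge1$, $v>0$ and $\epsilon>0$, there are constants $c>0$ and $N_0$ with the following property. Let $(M,\xi,\eta,\Phi,g)$ be a compact Sasakian manifold of dimension $2m+1$ satisfying \eqref{c1} and $\Vol(M,g)\ge v$, on which $F$ (or $\cV$) is bounded from below. Then there is a linear family $\cB$ in $\C^N$, $N\le N_0$, such that
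\begin{equation}\label{main}
c\,\cJ_\cB(\varphi)-\epsilon\ \le\ F(\varphi)-\inf_\cH F\ \le\ \cJ_\cB(\varphi)+\epsilon
\end{equation}
for all $\varphi\in\cH$. The first inequality also holds with $\frac1{2n}\cV$ in place of $F$. Moreover, $M$ has a compatible Sasakian-Einstein structure if and only if $\cB$ is bounded modulo $\Aut$.
\end{main}

The lower bound on $F$ is necessary for any inequality of this kind. When there is no Sasakian-Einstein metric, \eqref{main} says that $F$ fails to be proper only along $\cB$, and grows linearly away from it. When there is one, we recover \eqref{MT} and its version modulo $\Aut$, now with a slope $C_1$ depending only on $m$ and $v$ (Corollary \ref{SE}). One might hope for a slope depending on $m$ alone. This is false for every $m\ge2$ (Theorem \ref{example}). Our constant $c$ comes from a compactness argument and is not effective.

The continuity method of \cite{Ti,PSSW,Z} starts from the Einstein metric, so it is not available here. Instead we place the cone in an equivariant family near a K-polystable, possibly singular, cone $Y_0$. The group $\Aut(Y_0)$ moves the cone inside this family, and this produces $\cB$. The main point is that no almost minimizer of $F$ is far from $\cB$ (Proposition \ref{trap}). It is proved by a connectedness argument, similar in spirit to the one used for Gromov-Hausdorff limits in \cite{LWX1}. This requires an estimate for the change of $F$ under arbitrarily large elements of $\Aut(Y_0)$ (Lemma \ref{cocycle}). The boundedness and properness theorems of Xu-Zhuang \cite{XZ2} and Odaka \cite{Od} are used only to make $c$ and $N_0$ independent of $M$.

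Section 2 collects the algebraic facts about cones. In Section 3 we define the energy functionals on singular cones, and in Section 4 we estimate them in a family. Section 5 locates the almost minimizers. The main theorem and two corollaries are proved in Section 6, and the last section contains the examples.

\section{Preliminary results in Sasakian geometry}

\subsection{Fano cones}
A \emph{Fano cone} $(Y,\xi)$ is an $n$-dimensional normal affine variety with klt singularities, together with an effective action of a compact torus $T$ and a vector $\xi\in\operatorname{Lie}T$ generating a dense subgroup. We require every nonconstant homogeneous function to have positive $\xi$-weight. For some $q$ there is a nowhere vanishing homogeneous $q$-canonical form $\sigma$ on $Y^{reg}$. It defines a volume form $dV=|\sigma|^{2/q}$. We normalize $\xi$ so that $\sigma$ has weight $qn$.

For K-stability we follow \cite{CS2,LWX2}. The cone is K-semistable if every $T$-equivariant special degeneration has nonnegative Futaki invariant. It is K-polystable if, in addition, the invariant vanishes only for products. The Futaki invariant of a special degeneration is that of the induced vector field on the central fibre. Hence it vanishes if the central fibre is K-semistable.

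If $M$ satisfies \eqref{c1}, then $Y=C(M)\cup\{0\}$ is a Fano cone, $T$ is the closure of the Reeb flow, and up to a constant factor
\begin{equation}\label{dV}
dV=e^{h_0}r^{2n-1}dr\wedge d\mu_0 ;
\end{equation}
see \cite{CS1,CS2}. Its normalized volume is $n^n\Vol(M,g)/\Vol(S^{2n-1})$. If $F$ is bounded from below, so is $\cV$, and then the Calabi functional has infimum zero \cite[Corollary 3.5, Proposition 7.5]{Z}. By the lower bound for the Calabi functional in \cite{CS1}, $(Y,\xi)$ is then K-semistable. It is K-polystable if and only if $\cH$ contains a Sasakian-Einstein potential \cite{CS2}.

\subsection{Families of Fano cones}

\begin{defn}
A \emph{family of Fano cones} over a reduced algebraic set $B$ is an affine morphism $\cY\to B$ of finite type, with a fibrewise $T$-action, whose fibres $(\cY_b,\xi)$ are Fano cones. We require the weight spaces of its coordinate algebra to be vector bundles on $B$. We also require that, locally on $B$, the forms $\sigma$ of the fibres come from one relative $q$-canonical form on the smooth locus of $\cY\to B$.
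\end{defn}

\begin{thm}[\cite{XZ2,Od}]\label{moduli}
Let $(Y_i,\xi_i)$ be K-semistable Fano cones of dimension $n$ whose normalized volumes are bounded away from zero. After passing to a subsequence, there are a family of Fano cones $\cY\to B$ and points $b_i\to b_0$ in the Euclidean topology such that $(\cY_{b_i},\xi)\cong(Y_i,\xi_i)$ and $(\cY_{b_0},\xi)$ is K-polystable.
\end{thm}

This is the sequential form of the cited results. By \cite{XZ2}, the cones are bounded and their volumes take finitely many values. By \cite[Theorem 3.14]{Od}, those of a given volume form a stack with a proper good moduli space, whose points are the K-polystable cones. So we may assume that the moduli points converge. \'Etale locally around the limit, the stack is the quotient of an affine $B$ by a reductive group \cite{AHR}. The Kempf-Ness set of $B$ is proper over the invariant-theoretic quotient \cite{Ne}. Hence, along a subsequence, the $Y_i$ have representatives $b_i$ converging to a point with closed orbit.

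For a constant sequence, Theorem \ref{moduli} needs only the special degeneration of a K-semistable cone to a K-polystable one, constructed in \cite{LWX2}.

\subsection{An equivariant slice}
The next construction follows Donaldson \cite{Do}.

\begin{prop}\label{slice}
Let $\cY\to B$ be a family of Fano cones, let $b_i\to b_0$, and assume that $Y_0=\cY_{b_0}$ is K-polystable. Let $H$ be the identity component of $\Aut(Y_0,\xi)$. There are representations $\C^N$ and $W$ of $H$, a closed invariant algebraic set $0\in S\subset W$ fixed pointwise by $T_\C$, and an $H$-invariant family of Fano cones $\{Y_z\subset\C^N\}_{z\in S}$ with the following properties.
\begin{enumerate}
\item[(a)] The weights of $\xi$ on $\C^N$ are positive. The fibre over $0$ is $Y_0$ with its $H$-action. For a character $\vartheta$ of $H$, we have $\gamma^*\sigma_{\gamma z}=\vartheta(\gamma)\sigma_z$.
\item[(b)] For large $i$, $\cY_{b_i}\cong Y_{z_i}$, where $z_i\to0$.
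\item[(c)] If $z\ne0$ and $0\in\overline{Hz}$, then $Y_z$ is not K-polystable.
\end{enumerate}
\end{prop}

\begin{proof}
The group $H$ is reductive (see Proposition \ref{facts}). Choose $\Lambda$ so that the functions of $\xi$-weight in $(0,\Lambda]$ generate the ring of $\cY_b$ for $b$ near $b_0$. They embed these fibres in $\C^N$. We obtain a map from a neighbourhood of $b_0$ to the multigraded Hilbert scheme, which is projective \cite{HS}. Let $z_0$ be the image of $b_0$, and let $G$ be the centralizer of $T$ in $GL_N$.

Consider the open set where $Y_z$ is normal and the linear forms restrict isomorphically onto the functions of weight in $(0,\Lambda]$. In this set the $G$-orbits are the isomorphism classes, and the stabilizer of $z_0$ is $\Aut(Y_0,\xi)$.

Let $\mathcal F$ be a graded coherent sheaf on the universal family that extends the $q$-th relative anticanonical bundle of the smooth locus. By normality, the $q$-canonical forms on $Y_z^{reg}$ with the same weight as $\sigma$ form one weight space of the dual of $\mathcal F|_{Y_z}$. A graded presentation of $\mathcal F$ exhibits this space as the kernel at $z$ of a map of vector bundles. So the reduced locus $Z$ where it has dimension one is locally closed and $G$-invariant, and the kernels form a $G$-line bundle on $Z$. The locus $Z$ contains the image of a neighbourhood of $b_0$.

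If the generator $\sigma_z$ has a zero, it vanishes on a conical divisor. A limit of such divisors meets the regular locus of the normal limit fibre, so having a zero is a closed condition. Among the remaining fibres, being klt is open by inversion of adjunction. After shrinking $Z$, it carries a family of Fano cones.

Embed the Hilbert scheme equivariantly in a projective space. Since $H$ is reductive, it acts linearly on an affine chart centred at $z_0$, and the tangent space of $Gz_0$ has an invariant complement $W'$. The action map of $G\times W'$ is a submersion at $(1,z_0)$. This gives (b) for $S=Z\cap W'$. By transversality, $z_0$ is isolated in $W'\cap Gz_0$. By reductivity, $z_0$ has an invariant affine neighbourhood in $S$ on which the line bundle has a nowhere vanishing semi-invariant section. Replace $S$ by this neighbourhood and embed it in a representation $W$ with $z_0\mapsto0$. This gives (a).

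If $0\in\overline{Hz}$, the Hilbert-Mumford criterion gives a one-parameter subgroup of $H$ driving $z$ to $0$. It defines a special degeneration of $Y_z$ to $Y_0$ with zero Futaki invariant. If $Y_z$ is K-polystable, then $Y_z\cong Y_0$, so $Hz\subset W'\cap Gz_0$. Hence $z=0$.
\end{proof}

We now fix such a slice. We give $W$ a Hermitian norm invariant under a maximal compact subgroup $K\subset H$. For a one-parameter subgroup $\lambda$ we write $\lambda_t=\lambda(e^t)$, $t\in\R$.

\section{Energy functionals}

To treat singular fibres and irrational $\xi$ together, we pass to weighted functionals on a quotient, following \cite{AC,AJL,L2}. Diagonalize $T$ on $\C^N$, and choose a primitive one-parameter subgroup $\chi$ of $T_\C$ with positive weights. For a sufficiently divisible $d_0$, the monomials $y_I$ of $\chi$-degree $d_0$ embed $(\C^N\setminus0)/\chi$ in a projective space $\PP$, on which $H$ acts linearly. The quotients $X_z=(Y_z\setminus0)/\chi\subset\PP$ form a flat family of normal $m$-dimensional varieties. With their branch divisors they are log Fano pairs. Put
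\[
\uo=\frac1{d_0}\log\sum|y_I|^2,\qquad\theta=dd^c\uo,\qquad dd^c=\sqrt{-1}\partial\bar\partial .
\]
Thus $\theta$ is a multiple of the Fubini-Study form of $\PP$.

Let $\cP_z$ be the set of functions $u=\uo+f$ on $Y_z$, where $f$ is a $T$-invariant $\theta$-psh function on $X_z$. These are the $T$-invariant psh functions with $u(\chi(\zeta)y)=u(y)+\log|\zeta|^2$. We call $u$ \emph{bounded} if $f$ is. Let $\cS$ be the set of $\uo+f$ with $f$ smooth, $T$-invariant and $\theta$-psh on all of $\PP$. It is preserved by $H$. By \cite{CGZ} and averaging over $T$, every $u\in\cP_z$ is a decreasing limit of restrictions of elements of $\cS$.

For $u\in\cS$, let $\ell_u$ be half the derivative of $u$ along the real scaling flow of $\xi$. This is a moment map on $\PP$, so it lies between two fixed positive constants. Define $E_z$ by $E_z(\uo)=0$ and
\begin{equation}\label{dE}
dE_z|_u(\dot u)=\int_{X_z}\dot u\,MA_\xi(u),\qquad MA_\xi(u)=\frac{\ell_u^{-n-1}(dd^cu)^m}{\int_{X_z}\ell_u^{-n}(dd^cu)^m}.
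\end{equation}
The Duistermaat-Heckman measure of $X_z$ is determined by the dimensions of the weight spaces. Hence the denominator and the mass $\kappa$ of $MA_\xi(u)$ do not depend on $u$ or $z$. Set
\[
F_z(u)=-E_z(u)-\frac1n\log\Vol_z(u),\qquad\Vol_z(u)=\int_{\{u<0\}}dV_z=\int_{X_z}e^{-a(u-\uo)}d\nu_z .
\]
Here $\nu_z$ is the push-forward of $dV_z|_{\{\uo<0\}}$, and $a$ is defined by $\chi(\zeta)^*dV_z=|\zeta|^{2a}dV_z$. The number $a/n-\kappa$ is independent of $z$ and is a multiple of the Futaki invariant of $\chi$ on $Y_0$. So it is zero, and $F_z$ is invariant under adding constants.

The functional $nF_z$ is the weighted Ding functional of the log Fano pair. We use the following known results; see \cite{BWN,HL} for the analysis and \cite{L2} for the equivalence with K-polystability of the cone.

\begin{prop}\label{facts}
{\rm(1)} $E_z$ extends to an increasing concave functional $\cP_z\to[-\infty,\infty)$, continuous along decreasing sequences. Formula \eqref{dE} holds along affine segments of bounded potentials, and $MA_\xi(u)$ stays between fixed positive multiples of $(dd^cu)^m$.

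{\rm(2)} Two bounded potentials are joined by a geodesic $u_t$, the largest subgeodesic lying below them at the end points. It is Lipschitz in $t$ for the uniform norm. Along it $E_z$ is affine and $F_z$ is convex.

{\rm(3)} $F_z$ has a minimizer among potentials of finite energy if and only if $(Y_z,\xi)$ is K-polystable. In that case the identity component of $\Aut(Y_z,\xi)$ is reductive, and the minimizers are bounded and form one orbit of it.
\end{prop}

Call a potential \emph{strict} if it is smooth away from the vertex and its Levi form degenerates only in the direction of $\chi$. For example, the homogeneous function $u^{ball}$ on $\C^N$ that vanishes on the unit sphere is strict. Hence so is $(1-\delta)w+\delta u^{ball}$ for $w\in\cS$ and $0<\delta<1$. It follows that $\inf F_z$ is the same over finite energy, bounded, or strict potentials.

\begin{lem}\label{dict}
Suppose that $Y_z$ is the cone over $M$. The relation $\{r_\varphi<1\}=\{u_\varphi<0\}$ is an order preserving bijection from $\cH$ onto the strict potentials in $\cP_z$. The differences $E(\varphi)-E_z(u_\varphi)$ and $F(\varphi)-F_z(u_\varphi)$ are independent of $\varphi$.
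\end{lem}

\begin{proof}
The function $\log r_\varphi^2$ is psh and $T$-invariant. Along a curve $t\mapsto\chi(e^t)y$ it is therefore convex. It tends to $-\infty$ as $t\to-\infty$, so its derivative is positive. Thus $\Sigma=\{r_\varphi=1\}$ meets each such curve once and transversally, and $u=u_\varphi$ is well defined and smooth. Its Levi form vanishes in the direction of $\chi$ and is positive on the complex tangent spaces of $\Sigma$. Exchanging $\xi$ and $\chi$ gives the inverse map. On both sides the order is the reverse inclusion of domains.

On $\Sigma$ we have $d\log r_\varphi^2=\ell_u^{-1}du$. Hence $\eta_\varphi=\ell_u^{-1}d^cu$ there, and along a path $\dot\varphi=\ell_u^{-1}\dot u$. Therefore $\eta_\varphi\wedge(d\eta_\varphi)^m=\ell_u^{-n}d^cu\wedge(dd^cu)^m$. Integration over the circles of $\chi$ turns $\int\dot\varphi\,d\mu_\varphi$ into \eqref{dE}. Finally, by \eqref{dV} the volume of $\{r_\varphi<1\}$ is a constant multiple of $\int e^{h_0-n\varphi}d\mu_0$.
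\end{proof}

For bounded $w,u\in\cP_z$ put
\[
\cJ(w,u)=\kappa\sup_{X_z}(u-w)-E_z(u)+E_z(w)\ \ge0 .
\]
This is unchanged by adding constants to $w$ or $u$, and by pulling both back by $\gamma\in H$. It is $2\kappa$-Lipschitz in each variable for the uniform norm.

\begin{lem}\label{Jprop}
We have $\cJ(w,u)\le\cJ(w,u')+\cJ(u',u)$ and $F_z(u)\le F_z(w)+\cJ(w,u)$. Along a geodesic $(u_t)_{t\in[0,1]}$ we have $\cJ(u_t,u_1)\le(1-t)\cJ(u_0,u_1)$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second, normalize $\sup(u-w)=0$; then $\Vol_z(u)\ge\Vol_z(w)$. For the third, the subgeodesic $u_1-(1-t)\sup(u_1-u_0)$ lies below $u_t$, and $E_z(u_t)$ is affine.
\end{proof}

The passage to the $K$-energy is standard.

\begin{lem}\label{Ken}
$\cV$ is bounded from below on $\cH$ if and only if $F$ is, and then $\cV-\inf\cV\ge2n(F-\inf F)$.
\end{lem}

\begin{proof}
Let $\bar h(\varphi)=\int h_\varphi d\mu_\varphi\le0$. By \cite[Lemma 3.4]{Z},
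\[
\cV(\varphi)=2nF(\varphi)+2\bar h(0)-2\bar h(\varphi)\ge2nF(\varphi)+2\bar h(0).
\]
Given $\varphi$, solve $d\mu_\psi=e^{h_\varphi}d\mu_\varphi$ by \cite{EK}. The entropy formula in the proof of the same lemma, taken with base point $\varphi$, gives
\[
\cV(\psi)-\cV(\varphi)=-2n(I-J)_{d\eta_\varphi}(\psi-\varphi)+2\bar h(\varphi)\le2\bar h(\varphi),
\]
where $I\ge J$ is Aubin's other functional. So $\cV(\psi)\le2nF(\varphi)+2\bar h(0)$, and $\inf\cV=2n\inf F+2\bar h(0)$.
\end{proof}

\section{Uniform estimates in a family}

For unweighted functionals over a disc, estimates of the kind proved in this section are due to Di Nezza, Guedj and Guenancia \cite{DGG}, Ou \cite{Ou}, and Pan and Trusiani \cite{PT}. Our base may be singular and of any dimension, so we give the proofs.

\begin{lem}\label{holder}
For each compact $Q\subset S$ there are $\beta,C>0$ such that
\[
\Big|\int_{X_z}\Psi-\int_{X_{z'}}\Psi\Big|\le C\|\Psi\|_{C^1}|z-z'|^\beta
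\]
for all $z,z'\in Q$ and all smooth $(m,m)$-forms $\Psi$ on $\PP$.
\end{lem}

\begin{proof}
By a partition of unity we may work near a point $x$ of one fibre, in an affine chart of $\PP$. A generic linear projection $\pi$ to $\C^m$ is finite on this fibre near $x$. The pull-backs of the Euclidean volume form by finitely many such projections span the constant $(m,m)$-forms. So we may assume that $\Psi$ is a function $f$ times one of these pull-backs.

Near $x$, the $X_z$ are branched covers of a polydisc of a fixed degree $e$. They are given by a holomorphic map of $(z,y)$ into the $e$-th symmetric product of the fibre of $\pi$ \cite{Ba}. By the \L ojasiewicz inequality, the $e$ points $x_j(z,y)$, suitably matched, depend on $z$ in a uniformly H\"older way. The integral equals $\int\sum_jf(x_j(z,y))\,dy$, and the lemma follows.
\end{proof}

Near a regular point of $X_z$ the family is a product. If $z_i\to z$, $u_i\in\cP_{z_i}$ and $u\in\cP_z$, we write $u_i\to u$ when $u_i-\uo\to u-\uo$ in $L^1_{loc}$ in these product charts.

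\begin{lem}\label{compact}
{\rm(1)} If $z_i\to z$, $u_i\in\cP_{z_i}$ and $\sup(u_i-\uo)=0$, then a subsequence converges to some $u\in\cP_z$. Along it, for every $w\in\cS$,
\begin{equation}\label{hartogs}
\limsup_i\sup_{X_{z_i}}(u_i-w)\le\sup_{X_z}(u-w).
\end{equation}

{\rm(2)} For each compact $Q\subset S$ there are $\tau,C>0$ such that $\int_{X_z}e^{-\tau f}\theta^m\le C$ whenever $z\in Q$, $\uo+f\in\cP_z$ and $\sup f=0$. In particular, the supremum and the $\theta^m$-mean of $f$ differ by a uniformly bounded amount.
\end{lem}

\begin{proof}
(1) Let $u_i-w$ attain its maximum at $x_i$. Along a subsequence, $x_i\to x\in X_z$. Given $\delta>0$, choose a coordinate ball $U\subset\PP$ around $x$ on whose closure a potential of $dd^cw$ oscillates by at most $\delta$. Since $X_z$ is normal, a generic affine subspace $L$ of codimension $m-1$ through $x$ meets the singular locus of $X_z$ at most at $x$. Translate $L$ to pass through $x_i$. Its intersection with $X_{z_i}$ has positive dimension at $x_i$. By the maximum principle, this intersection contains a point $y_i\in\partial U$ with
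\[
(u_i-w)(y_i)\ge\sup(u_i-w)-\delta .
\]
Every limit point of the $y_i$ lies in $X_z^{reg}$.

Taking $w=\uo$, we see that $u_i-\uo$ does not tend to $-\infty$ locally uniformly on the connected manifold $X_z^{reg}$. So a subsequence converges, and by normality the limit extends to $u\in\cP_z$. For general $w$, Hartogs' lemma at a limit point of the $y_i$ gives \eqref{hartogs} up to the arbitrary error $\delta$.

(2) It suffices to bound the integral along a sequence $f_i=u_i-\uo$ converging as in (1), with $\tau$ depending only on $m$, $d_0$ and the degree $e$ of $X_z$. Let $\pi$ be a linear projection to $\PP^m$ whose centre misses $X_z$, and let $\theta'$ be the Fubini-Study form of $\PP^m$, normalized like $\theta$. Near $X_z$ we have $\pi^*\theta'=\theta+dd^cb$ with $b$ smooth.

Summing $f_i-b$ over the fibres of $\pi|_{X_{z_i}}$ gives an $e\theta'$-psh function $f_i'$ on $\PP^m$. Since $f_i\le0$, we have $f_i\ge f_i'\circ\pi-C$. The $f_i'$ converge in $L^1$ on a small ball over which $\pi|_{X_z}$ is unramified, so $\sup f_i'\ge-C$. The uniform Skoda inequality on $\PP^m$ now bounds $\int e^{-\tau f_i}\pi^*\theta'^m$. Finally, by compactness there are finitely many such $\pi$ for which $\theta^m\le C\sum\pi^*\theta'^m$ on every complex tangent $m$-plane of $\PP$ near $X_z$.
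\end{proof}

\begin{lem}\label{klt}
There are $p,C>0$ such that $\nu_z(A)\le C(\int_A\theta^m)^p$ for all $z$ near $0$ and all Borel sets $A\subset X_z$.
\end{lem}

\begin{proof}
Choose $n$ of the monomials $y_I$ that are algebraically independent on $Y_0$, and write $(dy_1\wedge\dots\wedge dy_n)^q=P\sigma_z$. Then $|P|^{2/q}dV_z\le C(dd^ce^{d_0\uo})^n$. The push-forward of the right side from $\{\uo<0\}$ to $X_z$ is a fixed multiple of $\theta^m$. By H\"older's inequality it suffices to prove
\begin{equation}\label{Pint}
\int_{Y_z\cap\{\uo<0\}}|P|^{-2\delta}dV_z\le C
\end{equation}
for some $\delta>0$ and all $z$ near $0$. Choose a rational $\delta$ such that $(Y_0,\delta\operatorname{div}P)$ is klt. We may assume that $S$ is irreducible. Let $\cY$ be the total space.

By \cite[Theorem 1.1]{ADK} there are projective birational morphisms $S'\to S$ and $\cY'\to\cY$ from smooth varieties, and simple normal crossing divisors $\Gamma\subset S'$ and $\Gamma'\subset\cY'$, such that $\cY'\to S'$ is toroidal. Moreover $\cY'\setminus\Gamma'$ embeds as an open subset of $\cY$ on which the family is smooth and $P\ne0$. The variety $\cY''=\cY\times_SS'$ is normal, and $\sigma$ trivializes $qK_{\cY''/S'}$. Consider the pair $(\cY'',\Gamma+\delta\operatorname{div}P)$ near the fibre $Y_0$ over a point $s'\in S'$ above $0$.

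Apply inversion of adjunction \cite{Ka} successively to coordinate hypersurfaces at $s'$. It shows that the pair is log canonical near this fibre. It also shows that the pair stays so after adding a small multiple of any effective Cartier divisor not containing the fibre. Hence every log canonical centre meeting the fibre contains it. At the generic point of such a centre, the pair is $(\cY'',\Gamma)$ and has simple normal crossings. So the corresponding valuations of log discrepancy zero are monomial in the local equations of $\Gamma$. In particular, they are determined by their values on these equations.

Near a point of $\cY'$ above $s'$, the toroidal map has the form $t_i=\prod_jx_j^{e_{ij}}$, with a matrix $(e_{ij})$ of rank $\dim S'$. Each coordinate $x_j$ or $t_i$ either defines a boundary component or is close to $1$. Let $c_j\ge0$ be the log discrepancy of the boundary component $\{x_j=0\}$ for our pair. The columns of $(e_{ij})$ with $c_j=0$ are linearly independent. Otherwise two different monomial valuations in these $x_j$, both of log discrepancy zero, would agree on all the $t_i$.

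A fibre over $S'\setminus\Gamma$ is part of a coset of the subgroup $\{t=1\}$ of the torus. On it, $|P|^{-2\delta}dV$ is at most $C\prod|x_j|^{2c_j}$ times Haar measure. In the variables $s_j=-\log|x_j|$ the coset becomes an affine space parallel to $\ker(e_{ij})$. In our chart the boundary variables $s_j$ are nonnegative and the others are bounded. By the linear independence just proved, the part of this affine space where $\sum c_js_j\le k$ has diameter at most $C(1+k)$, uniformly in the fibre. So the chart contributes at most $C\sum_{k\ge0}e^{-2k}(1+k)^n$ to the integral.

By properness finitely many charts suffice. This proves \eqref{Pint} for $z$ in a dense subset of a neighbourhood of $0$. Fatou's lemma gives it for the remaining $z$.
\end{proof}

Fix $\varrho_0>0$ so that Lemma \ref{klt} holds for $|z|\le\varrho_0$.

\begin{prop}\label{conv}
Let $|z_i|\le\varrho_0$ and $z_i\to z$. Let $u_i\in\cP_{z_i}$ be bounded, with $\sup(u_i-\uo)=0$ and $\cJ(\uo,u_i)\le R$. Then along a subsequence $u_i\to u\in\cP_z$, \eqref{hartogs} holds, and
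\[
\limsup E_{z_i}(u_i)\le E_z(u),\qquad\Vol_{z_i}(u_i)\to\Vol_z(u)<\infty .
\]
In particular $\liminf F_{z_i}(u_i)\ge F_z(u)>-\infty$. For $w\in\cS$, the functions $F_z(w)$ and $\cJ(\uo,w)$ of $z$ are continuous on $\{|z|\le\varrho_0\}$.
\end{prop}

\begin{proof}
Take $u$ from Lemma \ref{compact}. If $w\in\cS$ and $w\ge u$ on $Y_z$, then \eqref{hartogs}, monotonicity and Lemma \ref{holder} give $\limsup E_{z_i}(u_i)\le E_z(w)$. Letting $w$ decrease to $u$ proves the first claim. In particular $E_z(u)\ge-R$.

For the volumes we use the envelope argument of \cite{DGL}. Let $f_i=u_i-\uo$ and $k\ge1$. Since $E_{z_i}(u_i)\ge-R$ and the weights are bounded, $\int(-f_i)(\theta+dd^cf_i)^m\le CR$. Let $b_i$ be the largest $\theta$-psh function below $kf_i$. Its Monge-Amp\`ere measure is carried by $\{b_i=kf_i\}$, and there it is at most $k^m(\theta+dd^cf_i)^m$. Integrating $-b_i$ against it gives $\sup b_i\ge-Ck^{m+1}R$. By Lemma \ref{compact}(2),
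\[
\int e^{-\tau kf_i}\theta^m\le\int e^{-\tau b_i}\theta^m\le C(k,R).
\]
As $k$ is arbitrary, Lemma \ref{klt} applied to the sets $\{f_i<-t\}$ shows that $e^{-af_i}$ is bounded in $L^2(\nu_{z_i})$.

Let $X^\circ\subset X_z$ be the Zariski open set over which $Y_z$ is smooth and $\chi$ acts freely. Near $X^\circ$, the densities of the measures $\nu$ vary continuously with the fibre. By Lemmas \ref{holder} and \ref{klt}, a small neighbourhood of $X_z\setminus X^\circ$ in $\PP$ has uniformly small $\nu_{z_i}$-measure for large $i$. The convergence of the volumes follows from the $L^2$ bound. The last assertion follows in the same way, together with Lemma \ref{holder}.
\end{proof}

\section{Almost minimizers of the energy}

For $\gamma\in H$ and $u\in\cP_{\gamma z}$ we have $\gamma^*u\in\cP_z$ and
\begin{equation}\label{Theta}
F_z(\gamma^*u)=F_{\gamma z}(u)+\Theta(\gamma,z),\qquad\Theta(\gamma,z)=-E_z(\gamma^*\uo)+\frac2{nq}\log|\vartheta(\gamma)| .
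\end{equation}
Thus $\Theta(\gamma'\gamma,z)=\Theta(\gamma',\gamma z)+\Theta(\gamma,z)$. Since $F_0$ has a finite infimum, $\Theta(\gamma,0)=0$. In the next estimate the constants do not depend on the size of $\gamma$.

\begin{lem}\label{cocycle}
After decreasing $\varrho_0$, there are $\beta,C>0$ such that $|\Theta(\gamma,z)|\le C\varrho^\beta$ whenever $|z|,|\gamma z|\le\varrho\le\varrho_0$.
\end{lem}

\begin{proof}
By \eqref{dE}, $E_z(\gamma^*\uo)$ is the integral over $X_z$ of a smooth form on $\PP$ that does not depend on $z$. By Lemma \ref{holder}, $\Theta(\gamma,\cdot)$ is H\"older continuous near $0$, uniformly for $\gamma$ in a compact set. This proves the lemma for $\gamma\in K$.

Next fix a one-parameter subgroup $\lambda$ with $\lambda(S^1)\subset K$, and let $S^\lambda\subset S$ be its fixed locus. For $z\in S^\lambda$ we have $E_z(\lambda_t^*\uo)=E_z(\lambda_t^*w)-E_z(w)$ for any $w\in\cS$. Take $w$ invariant under $\lambda(S^1)$. Then this difference is $t$ times the integral of a fixed function against the Duistermaat-Heckman measure of $T\times\lambda(S^1)$ on $X_z$. That measure is locally constant on $S^\lambda$, because the dimensions of the joint weight spaces are. Hence $\Theta(\lambda_t,z)=\Theta(\lambda_t,0)=0$ for $z\in S^\lambda$ near $0$.

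Let $z^\perp$ be the component of $z\in W$ in the nonzero weight spaces of $\lambda$. By the \L ojasiewicz inequality, the distance from $z\in S$ to $S^\lambda$ is bounded near $0$ by a constant times a positive power of $|z^\perp|$. After decreasing $\beta$, we get
\[
|\Theta(\lambda_t,z)|\le C|z^\perp|^\beta\qquad(0\le t\le1,\ z\text{ near }0).
\]
Suppose now that $|\lambda_sz|\le2\varrho$ for $0\le s\le t$, with $t$ arbitrary. Cut $[0,t]$ into unit intervals. The norm of each weight component of $(\lambda_jz)^\perp$ is a geometric progression in $j$. Its ratio is at least $e$ or at most $e^{-1}$, and its terms are at most $2\varrho$. So the cocycle identity gives
\begin{equation}\label{seg}
|\Theta(\lambda_t,z)|\le C\sum_{0\le j\le t}|(\lambda_jz)^\perp|^\beta\le C\varrho^\beta ,
\end{equation}
with constants depending on $\lambda$ but not on $t$.

Finally write $\gamma=k_1\exp(A)k_2$. Here $k_1,k_2\in K$, and $A$ lies in the real span of the cocharacters of a fixed maximal torus of $K$. The weights of $W$ cut this space into finitely many rational polyhedral cones, on each of which no weight changes sign. Choose finitely many integral generators for each cone. Write $A$ as a nonnegative combination of the generators of its cone, and apply the corresponding one-parameter subgroups in turn. Along this broken path from $k_2z$ to $k_1^{-1}\gamma z$, the norm of each weight component is monotone. So the path stays in the ball of radius $2\varrho$. It has a bounded number of segments, with directions in a fixed finite set. Applying \eqref{seg} to each of them finishes the proof.
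\end{proof}

Fix a minimizer $u_*$ of $F_0$, and elements $w_k\in\cS$ that decrease to $u_*$ on $Y_0$. Then $F_0(w_k)\to\inf F_0$. The idea behind the next lemma is due to C. Li \cite{L1}.

\begin{lem}\label{null}
If $\lambda_tz\to0$ as $t\to\infty$, then $\inf F_z=\lim_{k\to\infty}\lim_{t\to\infty}F_z(\lambda_t^*w_k)$.
\end{lem}

\begin{proof}
By Lemma \ref{cocycle} and the cocycle identity, $\Theta(\lambda_t,z)$ has a finite limit $\Theta_\infty$. So $F_z(\lambda_t^*w_k)\to F_0(w_k)+\Theta_\infty$. It remains to show that $F_z(u)\ge\inf F_0+\Theta_\infty$ for every bounded $u\in\cP_z$.

Fix $u$ and $k$; the constants below are independent of $t$. Let $(u_s)_{0\le s\le2t}$ be the geodesic from $u$ to $\lambda_{2t}^*w_k$, and write its midpoint as $u_t=\lambda_t^*u'_t$ with $u_t'\in\cP_{\lambda_tz}$. If $w\in\cS$ is invariant under $\lambda(S^1)$, then $s\mapsto\lambda_s^*w-C$ is a subgeodesic lying below $u_s$ at both ends. Hence $u_t'\ge\uo-C$.

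By \eqref{Theta}, $s\mapsto E_z(\lambda_s^*\uo)$ is linear up to a bounded error. Since $E_z(u_s)$ is affine, we get $E_{\lambda_tz}(u'_t)\le C$. For $f=u_t'-\uo+C\ge0$ we have $(\theta+s\,dd^cf)^m\ge(1-s)^m\theta^m$ when $0\le s\le1$. So the energy bound gives $\int f\theta^m\le C$, and Lemma \ref{compact}(2) gives $\sup f\le C$.

Thus $u_t'-\uo$ is uniformly bounded. By Proposition \ref{conv} and \eqref{Theta},
\[
\inf F_0+\Theta_\infty\le\liminf_{t\to\infty}F_z(u_t)\le\tfrac12\big(F_z(u)+F_0(w_k)+\Theta_\infty\big),
\]
where the second inequality is convexity. Now let $k\to\infty$.
\end{proof}

Put $\varrho=\varrho_0/2$. Since $u_*\le w_k\le w_1$ on $Y_0$, we can choose $R$ so that, on $Y_0$, $\cJ(\uo,u_*)$ and all the $\cJ(\uo,w_k)$ are less than $R/2$. For bounded $u\in\cP_z$ define
\[
\cN_z(u)=\inf_{\gamma\in H}\max\Big\{\frac{|\gamma z|}\varrho,\frac{\cJ(\gamma^*\uo,u)}R\Big\},\qquad\mathfrak m(z)=\inf\{F_z(u):\cN_z(u)\le1\}.
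\]
The function $\cN_z$ is Lipschitz for the uniform norm. We have $\cN_z(\gamma^*u)=\cN_{\gamma z}(u)$, and so $\mathfrak m(z)=\mathfrak m(\gamma z)+\Theta(\gamma,z)$. For $|z|\le\varrho$, the number $\mathfrak m(z)$ is finite by Proposition \ref{conv} and Lemma \ref{cocycle}.

\begin{lem}\label{seq}
Suppose that $z_i\to0$, $\cN_{z_i}(u_i)\le1$ and $F_{z_i}(u_i)-\mathfrak m(z_i)\to0$. Then, along a subsequence, $\cN_{z_i}(u_i)\le\frac12$ and $\mathfrak m(z_i)\to\inf F_0$.
\end{lem}

\begin{proof}
Write $u_i=\gamma_i^*u_i'$ and $z_i'=\gamma_iz_i$, with $|z_i'|\le2\varrho$ and $\cJ(\uo,u_i')\le2R$. Normalize $\sup(u_i'-\uo)=0$. Along a subsequence, $z_i'\to z'$ and $u_i'\to u'$ as in Proposition \ref{conv}. Every invariant polynomial has the same value at $z_i'$ and $z_i$, hence at $z'$ and $0$. So $\lambda_tz'\to0$ for some one-parameter subgroup $\lambda$.

Fix $k$, and then a large $t$. For large $i$ we have $\cN_{z_i'}(\lambda_t^*w_k)\le1$, as one sees by taking $\gamma=\lambda_t$. Therefore
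\[
\limsup F_{z_i'}(u_i')=\limsup\mathfrak m(z_i')\le F_{z'}(\lambda_t^*w_k).
\]
Lemma \ref{null} and Proposition \ref{conv} now give
\[
\limsup F_{z_i'}(u_i')\le\inf F_{z'}\le F_{z'}(u')\le\liminf F_{z_i'}(u_i').
\]
So $u'$ minimizes $F_{z'}$. By Propositions \ref{facts}(3) and \ref{slice}(c), $z'=0$ and $u'=\gamma^*u_*$ for some $\gamma\in H$.

Both the values of $F$ and the volumes converge, so $E_{z_i'}(u_i')\to E_0(u')$. With \eqref{hartogs} this gives
\[
\limsup\cJ(\gamma^*\uo,u_i')\le\cJ(\gamma^*\uo,u')=\cJ(\uo,u_*)<R/2 .
\]
As $\gamma z_i'\to0$, we get $\cN_{z_i}(u_i)=\cN_{z_i'}(u_i')\le\frac12$ for large $i$. Finally, both $z_i$ and $\gamma_iz_i$ tend to $0$. By Lemma \ref{cocycle}, $\mathfrak m(z_i)=\mathfrak m(z_i')+\Theta(\gamma_i,z_i)\to\inf F_0$.
\end{proof}

\begin{prop}\label{trap}
We have $\inf F_z\to\inf F_0$ as $z\to0$. Moreover there is $\epsilon_0>0$ such that, for all $z$ near $0$ and all bounded $u\in\cP_z$,
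\[
F_z(u)<\inf F_z+\epsilon_0\quad\Longrightarrow\quad\cN_z(u)<1 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{seq}, $\mathfrak m(z)\to\inf F_0$. By the same lemma there is $\epsilon_0>0$ such that $F_z\ge\mathfrak m(z)+\epsilon_0$ on $\{\cN_z=1\}$ for all $z$ near $0$. The set of bounded potentials with $F_z<\mathfrak m(z)+\epsilon_0$ is geodesically convex, hence connected for the uniform norm. It meets $\{\cN_z\le1\}$ and misses $\{\cN_z=1\}$. So it lies in $\{\cN_z<1\}$. In particular $\inf F_z=\mathfrak m(z)$.
\end{proof}

\section{A Moser-Trudinger type inequality}

We first prove the inequality in a slice. Write $\hat F_z=F_z-\inf F_z$.

\begin{thm}\label{local}
For every $\epsilon>0$ there are a strict potential $w$ on $\C^N$ and constants $\varrho_1,c>0$ with the following property. For $z\in S$ sufficiently close to $0$, let
\[
\cB_z=\{\gamma^*w|_{Y_z}:\gamma\in H,\ |\gamma z|<\varrho_1\},\qquad\cJ_{\cB_z}(u)=\inf_{u'\in\cB_z}\cJ(u',u).
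\]
Then $c\,\cJ_{\cB_z}(u)-\epsilon\le\hat F_z(u)\le\cJ_{\cB_z}(u)+\epsilon$ for all bounded $u\in\cP_z$.
\end{thm}

\begin{proof}
We may assume $2\epsilon<\epsilon_0$. Take $w=(1-\delta)w_k+\delta u^{ball}$ with $k$ large and then $\delta$ small. By Proposition \ref{conv} and Lemma \ref{cocycle}, we can choose $\varrho_1$ so that
\[
F_z(\gamma^*w)=F_{\gamma z}(w)+\Theta(\gamma,z)\le\inf F_0+\epsilon/2\qquad\text{if }|z|,|\gamma z|<\varrho_1 .
\]
By Proposition \ref{trap}, it follows that $\hat F_z\le\epsilon$ on $\cB_z$ for $z$ near $0$. Lemma \ref{Jprop} then gives the upper bound.

We claim that there is a constant $R'$ such that, for all $z$ near $0$,
\begin{equation}\label{step}
\hat F_z(u)\le2\epsilon\quad\Longrightarrow\quad\cJ_{\cB_z}(u)\le R' .
\end{equation}
The compact set $\{z'\in S:|z'|\le\varrho,\ 0\in\overline{Hz'}\}$ is covered by finitely many open sets $\{|\gamma_jz'|<\varrho_1\}$, with $\gamma_j\in H$. For $z$ near $0$, these sets also cover $Hz\cap\{|z'|\le\varrho\}$. Indeed, as in Lemma \ref{seq}, any limit of such points as $z\to0$ has $0$ in its orbit closure. Now let $\hat F_z(u)\le2\epsilon$. Proposition \ref{trap} gives $\gamma$ with $|\gamma z|<\varrho$ and $\cJ(\gamma^*\uo,u)<R$. For some $j$ we have $(\gamma_j\gamma)^*w\in\cB_z$, and
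\[
\cJ((\gamma_j\gamma)^*w,u)\le2\kappa\max_j\sup|\gamma_j^*w-\uo|+R=:R' .
\]
This proves \eqref{step}.

Suppose next that $\hat F_z(u)>2\epsilon$, and put $t=\epsilon/\hat F_z(u)$. Let $u_0\in\cB_z$, and let $u_s$ be the geodesic from $u_0$ to $u_1=u$. By convexity $\hat F_z(u_t)\le2\epsilon$. So \eqref{step} and Lemma \ref{Jprop} give
\[
\cJ_{\cB_z}(u)\le\cJ_{\cB_z}(u_t)+\cJ(u_t,u)\le R'+(1-t)\cJ(u_0,u).
\]
Taking the infimum over $u_0$, we obtain $t\,\cJ_{\cB_z}(u)\le R'$. In all cases, therefore, $\cJ_{\cB_z}(u)\le R'(1+\hat F_z(u)/\epsilon)$. This is the lower bound with $c=\epsilon/R'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose first that the cone over $M$ is a fibre $Y_z$ to which Theorem \ref{local} applies. By Lemma \ref{dict}, $\cB_z$ corresponds to a linear family $\cB\subset\cH$, with $\Omega=\{w<0\}$. Since $T_\C$ fixes $z$, this family is invariant under the scaling flows of both $\xi$ and $\chi$. Thus both $\cB$ and $\cB_z$ are invariant under adding constants. The second expression in \eqref{JB} involves only the order and differences of $E$. Hence $\cJ_\cB(\varphi)=\cJ_{\cB_z}(u_\varphi)$, and Theorem \ref{local} is exactly \eqref{main}.

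Now fix $m,v,\epsilon$, and suppose that no constants $c,N_0$ work for \eqref{main}. Then for each $i$ there is a manifold $M_i$, satisfying the hypotheses, for which $c=1/i$ and $N_0=i$ fail. The cones over the $M_i$ are K-semistable. By Theorem \ref{moduli} and Proposition \ref{slice}, along a subsequence they are fibres $Y_{z_i}$ of one slice, with $z_i\to0$. The previous paragraph gives \eqref{main} for large $i$, with $c$ and $N$ independent of $i$. This is a contradiction. The statement for $\cV$ follows from Lemma \ref{Ken}.

Suppose that $M$ has a compatible Sasakian-Einstein structure. Then its cone is K-polystable, and we may also apply Theorem \ref{local} with this cone as $Y_0$ and with $z=0$. The family $\cB_0$ is a single orbit of $\Aut$. So $\cJ_\cO\le C(F-\inf F+1)$, with $C$ depending on $M$. As $F-\inf F\le\epsilon$ on $\cB$, the family $\cB$ is bounded modulo $\Aut$.

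Conversely, suppose that $\cB$ is bounded modulo $\Aut$. Then the triangle inequality gives
\begin{equation}\label{OB}
\cJ_\cO\le\cJ_\cB+C .
\end{equation}
Being bounded from below, $F$ is invariant under $\Aut$. By \eqref{main} and \eqref{OB}, it has a minimizing sequence along which $\cJ(\uo,u_\varphi)$ is bounded. Proposition \ref{conv}, applied to one fixed fibre, gives a minimizer. So the cone is K-polystable, and $M$ has a compatible Sasakian-Einstein structure.
\end{proof}

Taking $\epsilon=1$ and using \eqref{OB}, we obtain the uniform version of \eqref{MT}.

\begin{cor}\label{SE}
There is $C_1=C_1(m,v)>0$ such that every compact Sasakian-Einstein manifold $M$ of dimension $2m+1$ and volume at least $v$ satisfies
\begin{equation}\label{MTG}
F(\varphi)\ge C_1J_{\Aut}(\varphi)-C_2\qquad(\varphi\in\cH)
\end{equation}
for some $C_2$ depending on $M$. If $M$ has no nontrivial Hamiltonian holomorphic vector field, then $J_{\Aut}=J$.
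\end{cor}

As a second application, an almost Einstein structure almost minimizes $F$, uniformly in $M$.

\begin{cor}
Under the hypotheses of the Main Theorem, if $h_\varphi\ge-c/2$ on $M$, then $F(\varphi)-\inf F\le3\epsilon$.
\end{cor}

\begin{proof}
Let $\psi\in\cB$ with $\psi\ge\varphi$, and let $u_t$ be the geodesic from $u_0=u_\varphi$ to $u_1=u_\psi$. Then $0\le u_t-u_0\le Ct$. By the proof of Lemma \ref{dict}, the differential of $-\frac1n\log\Vol_z$ at $u_0$ is $e^{h_\varphi}MA_\xi(u_0)$. By concavity, $\int(u_t-u_0)MA_\xi(u_0)\ge t(E(\psi)-E(\varphi))$. Hence
\[
t(F(\psi)-F(\varphi))\ge F_z(u_t)-F_z(u_0)\ge(e^{-c/2}-1)\,t\,(E(\psi)-E(\varphi))-O(t^2).
\]
Divide by $t$, let $t\to0$, and take the infimum over $\psi$. With \eqref{main} we get
\[
F(\varphi)-\inf F\le\epsilon+\tfrac c2\cJ_\cB(\varphi)\le\epsilon+\tfrac12\big(F(\varphi)-\inf F+\epsilon\big).\qedhere
\]
\end{proof}

\begin{rem}
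Theorems \ref{moduli} and \ref{local} do not require a smooth link. So \eqref{main} holds for bounded potentials on every K-semistable Fano cone. The constants depend only on $\epsilon$, the dimension and a lower bound for the normalized volume.
\end{rem}

\section{Dependence on the volume}

\begin{thm}\label{example}
Let $m\ge2$ and $k\ge m+1$. Let $M_k$ be the link of
\[
x_1^m+\dots+x_m^m+x_{m+1}^k+x_{m+2}^{mk-1}=0
\]
in $\C^{m+2}$, with its normalized weighted Reeb field. Then $M_k$ is Sasakian-Einstein, and it has no nontrivial Hamiltonian holomorphic vector field if $m\ge3$. If \eqref{MTG} holds on $M_k$ for some $C_2$, then
\[
C_1\le\frac1{m((m+1)k-1)} .
\]
Hence the constant $c$ of the Main Theorem cannot be independent of $v$.
\end{thm}

\begin{proof}
A Brieskorn-Pham link of dimension $2n-1\ge5$ with exponents $a_j\ge2$ is Sasakian-Einstein if $1<\sum1/a_j<1+n/\max a_j$ \cite{LST}. (For $m=2$ our links are also covered by \cite{CS2}.) Here $\sum1/a_j-1=\frac1k+\frac1{mk-1}$, so the condition holds. With our normalization of $\xi$, the function $f=x_{m+2}$ has weight
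\[
b=\frac{n/(mk-1)}{1/k+1/(mk-1)}=1+\frac1{nk-1}.
\]
Consider $\varphi_t=\frac1b\log(|f|^2r^{-2b}+e^{-bt})\in\cH$ for $t\ge0$. It is within $\log2$ of
\[
\tilde\varphi_t=\max\{\tfrac1b\log(|f|^2r^{-2b}),-t\}.
\]
On the open set $\{\tilde\varphi_t>-t\}$ we have $d\eta_{\tilde\varphi_t}=0$. So in the formula
\[
E(\tilde\varphi_t)=\frac1{nV}\sum_{j=0}^m\int_M\tilde\varphi_t\,(d\eta_{\tilde\varphi_t})^j\wedge(d\eta)^{m-j}\wedge\eta
\]
each integral with $j\ge1$ equals $-tV$, and the one with $j=0$ is bounded. Thus $E(\varphi_t)=-mt/n+O(1)$. The subset of $M_k$ where $\tilde\varphi_t=-t$ has volume at least $C^{-1}e^{-bt}$. Therefore
\begin{equation}\label{Fup}
F(\varphi_t)\le\frac{mt}n-\frac{(n-b)t}n+C=\frac{(b-1)t}n+C .
\end{equation}

Let $P$ be the defining polynomial, and give $x_j$ degree $1/a_j$. Since the singularity is isolated, the derivations of the cone are generated by the Euler field and the fields $P_i\partial_j-P_j\partial_i$. The latter have degree $1-1/a_i-1/a_j$. This is positive unless $m=2$ and $\{i,j\}=\{1,2\}$. So for $m\ge3$ the group $\Aut$ consists of the scalings. For $m=2$ it is generated by them and the complex rotations of $(x_1,x_2)$.

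These rotations preserve $F$ and $dV$, hence also $E$. They fix a point $x\in M_k$ with $x_1=\dots=x_m=0$, and $f(x)\ne0$. In all cases, then, $E(\psi)=\psi(x)$ for every $\psi\in\cO$. If $\psi\ge\varphi_t$, it follows that $E(\psi)\ge\varphi_t(x)\ge-C$. By \eqref{JB},
\[
J_{\Aut}(\varphi_t)\ge\cJ_\cO(\varphi_t)-C\ge\frac{mt}n-C .
\]
Comparing with \eqref{Fup} as $t\to\infty$ gives $C_1\le(b-1)/m$.
\end{proof}

\end{document}
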